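\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{result}[thm]{Result (Physics)}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbb U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tss}{T_{\rm ss}}
\newcommand{\Tab}{T_{\rm ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}

\title{Elliptic threefolds and massless charge sufficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

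\begin{document}

\begin{abstract}
We prove the massless charge sufficiency conjecture of Morrison and Taylor: if all gauge factors of a six-dimensional F-theory model satisfy $-K_B\cdot b>0$, then the massless fields generate the charge lattice. Geometrically, the second integral homology of the Calabi-Yau threefold is generated by curves in the fibers and in the zero section. The main tool is a Lefschetz theorem with torsion coefficients for singular Weierstrass models of any dimension. Without the positivity assumption, we locate the subgroup of the gauge group which acts trivially on the massless fields. It lies in the center of the factors on the clusters $(3)$, $(4)$, $(6)$, $(8)$ and $(2,3,2)$, unless the threefold is birational to a fiber product of Schoen type. We deduce the form of the conjecture in which the non-positive factors are projected out, and we show by an example how this projection has to be understood.
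\end{abstract}

\maketitle

\section{Introduction}

The curves in the fibers of an elliptic Calabi-Yau threefold $X\to B$ carry the charges of the massless particles in the associated compactification of F-theory (see for example \cite{Weigand}). A theory of quantum gravity is expected to contain states of every allowed charge, but these states may be massive. The massless spectrum therefore need not determine the global form of the gauge group or the unit of an abelian charge. In F-theory these are encoded in the Mordell-Weil group \cite{AM}, which depends on the global geometry of the fibration.

Morrison and Taylor \cite[\S3.3]{MT} conjectured that the massless fields do generate the charge lattice, for all gauge factors whose anomaly coefficient $b\in H_2(B)$ satisfies
\begin{equation}\label{positivity}
-K_B\cdot b>0 .
\end{equation}
They call this property \emph{massless charge sufficiency}. It predicts that local data force global sections to exist. Over $\PP^2$, for instance, a central element of the non-abelian group which fixes all the matter must come from a torsion section. Morrison and Taylor verify the conjecture for many explicit Weierstrass models. They also exhibit failures when \eqref{positivity} is violated, on non-Higgsable clusters \cite{MTclusters} and on fiber products of the kind studied in \cite{Schoen,MPT}. The conjecture is related to automatic enhancement \cite{RT}, and its exceptions are discussed in terms of one-form symmetries in \cite{CLT}. To our knowledge it was open even for $B=\PP^2$.

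This leaves three questions: 1) whether the conjecture holds, 2) whether it extends to discrete charges and to higher dimension, and 3) which failures are possible over an arbitrary base.

In Section \ref{sec:Lef} we prove a Lefschetz theorem for Weierstrass models (\emph{Theorem \ref{Lefschetz}}). It makes no assumption on the singularities, and the line bundle of the model need not be nef. The method, Artin vanishing for a map with controlled fibers, belongs to the circle of Lefschetz theorems with large fibers \cite{GM}. The cohomology of singular Weierstrass hypersurfaces was used in \cite{HK} to compute the Mordell-Weil rank, and the Leray sequence with torsion coefficients in \cite{DG} to compute the Tate-Shafarevich group. As a first consequence, over a weak Fano base of any dimension the fibral curves and the zero section generate $H_2(X,\Z)$, torsion included (\emph{Corollary \ref{anydim}}). This addresses 2).

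In Section \ref{sec:Geom} we answer 3) for threefolds. We study the group $Z$ of gauge transformations which fix all massless charges, according to the Iitaka dimension of $-K_B$ (\emph{Propositions \ref{big}, \ref{zero} and \ref{one}}). Unless $X$ is birational to a fiber product, $Z$ is finite and is supported on five types of clusters (\emph{Proposition \ref{clusters}}). The center symmetries of such clusters are familiar from the theories without gravity \cite{ADL,BS}. Our result says that a compact base adds no further ones. The cases are assembled in \emph{Theorem \ref{main}}.

These two sections use no input from physics. In Section \ref{sec:Phys} we recall the standard dictionary and answer 1) (\emph{Theorem \ref{conjecture}}). The two examples of Section \ref{sec:Ex} show that two stronger readings of the conjecture are false.

\section{The Lefschetz theorem for Weierstrass models}\label{sec:Lef}

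We work over $\C$, with the classical topology, and we write $\UU=\R/\Z$. Note that $H^2(-,\UU)=\Hom(H_2(-,\Z),\UU)$.

Let $B$ be a smooth connected projective variety of dimension $n$ and $L$ a line bundle on $B$. Let $w:W\to B$ be the Weierstrass model
\[
y^2=x^3+fx+g,\qquad f\in H^0(B,L^4),\quad g\in H^0(B,L^6),\quad \Delta=4f^3+27g^2\not\equiv0 .
\]
It is smooth along the zero section $S_0$. For an abelian group $A$ put $\cF_A=R^1w_*A$, and put $\cF=\cF_\UU$.

\begin{lemma}\label{Leray}~
\begin{enumerate}
\item The stalk of $\cF_A$ is $A^2$, $A$ or $0$ according as the fiber is smooth, nodal or cuspidal. A section of $\cF_A$ over a connected open set which vanishes at one point is zero.
\item For $U\subset B$ open, $H^1(U,\cF_A)$ is the group of classes in $H^2(w^{-1}(U),A)$ which vanish on $S_0$ and on every fiber. This identification commutes with base change.
\item Let $\rho:X\to W$ be a proper bimeromorphic morphism of spaces with rational singularities, with fibers of dimension $\le1$, which is an isomorphism near $S_0$. Then (2) also holds for $\pi=w\circ\rho$ in place of $w$.
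\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from proper base change, since the first homology of a nearby fiber surjects onto that of a given fiber. (2) is the Leray spectral sequence, whose bottom row is split off by the section. In (3) we have $R^1\rho_*\cO_X=0$, so the fibers of $\rho$ are points or trees of smooth rational curves. Hence $R^1\rho_*A=0$ and $R^1\pi_*A=\cF_A$.
\end{proof}

\begin{definition}\label{psi}
Assume that the Iitaka dimension $\kappa(L)$ is at least $2$. Let $B^\circ$ be the complement of the stable base locus of $L$. Choose $m$ such that a basis $\sigma_0,\dots,\sigma_s$ of $H^0(B,L^{6m})$ defines a morphism $\phi:B^\circ\to\PP^s$ with image of dimension $\ge2$.

Let $p:Y\to B^\circ$ be the total space of $L^2\oplus L^3$, with fiber coordinates $x,y$. Then $F=y^2-x^3-fx-g$ is a section of $p^*L^6$. Put $V=\{F=0\}$ and $\Omega=Y\setminus V$, and define
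\[
\psi=\Big(\frac{\sigma_0}{F^m},\dots,\frac{\sigma_s}{F^m},\frac{x^{3m}}{F^m},\frac{y^{2m}}{F^m}\Big):\ \Omega\longrightarrow\C^{s+3}.
\]
\end{definition}

\begin{lemma}\label{vanishing} With the notation of Definition \ref{psi}:
\begin{enumerate}
\item If $K\subset\C^{s+3}$ is compact, then $\psi^{-1}(K)$ is closed in $Y$.
\item $\dim(\Omega\times_{\C^{s+3}}\Omega)\le2n$.
\item $H^3_c(\C^{s+3},R\psi_*A)=0$ for $A=\Z/\ell$ and every $\ell\geq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At a point of $V$ we have $F=0$, while some $\sigma_i$ is non-zero. So $|\psi|\to\infty$ there.

(2) We first show that $\dim(B^\circ\times_{\PP^s}B^\circ)\le2n-2$. Consider a component of larger dimension and its first projection. If this is dominant, the general fiber of $\phi$ has dimension $\ge n-1$. If it is not, some fiber of $\phi$ has dimension $n$. Both contradict the choice of $m$.

Now let $\psi(\omega)=\psi(\omega')$. Then $\phi(p(\omega))=\phi(p(\omega'))$. Moreover $\omega$ and $p(\omega')$ determine $\omega'$ up to finitely many choices: if $\sigma_i(p(\omega'))\ne0$, the values of $x^{3m}/\sigma_i$ and $y^{2m}/\sigma_i$ at $\omega'$ are ratios of coordinates of $\psi(\omega)$. So the dimension in question is at most $(2n-2)+2$.

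(3) The sheaf $R^i\psi_!A$ is constructible, with stalks $H^i_c(\psi^{-1}(z),A)$. Its stalk vanishes unless $2\dim\psi^{-1}(z)\ge i$. By (2) its support has dimension $\le2n-i$. Theorem \ref{Artin} then gives $H^l(\C^{s+3},R\psi_!A)=0$ for $l>2n$. Since $\Omega$ is smooth of dimension $n+2$, the group in (3) is dual to the one with $l=2n+1$, by Theorem \ref{Verdier}.
\end{proof}

\begin{thm}\label{Lefschetz}
If $\kappa(L)\ge2$, the restriction $H^1(B,\cF_A)\to H^1(B^\circ,\cF_A)$ is zero, for $A=\Z/\ell$ and for $A=\UU$.
\end{thm}
\begin{proof}
Let $A=\Z/\ell$, and let $\alpha\in H^2(W,A)$ vanish on $S_0$ and on the fibers. The sections $f$ and $g$ vanish on $B\setminus B^\circ$, so the fibers there are cuspidal. Hence the fibers of
\[
W\setminus V=S_0\cup w^{-1}(B\setminus B^\circ)\longrightarrow B
\]
are points or topological $2$-spheres. By the Leray sequence of this map, $\alpha$ vanishes on $W\setminus V$. So $\alpha$ comes from a class $\alpha_c\in H^2_c(V,A)$.

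Consider the connecting homomorphisms
\[
\delta_c:H^2_c(V,A)\to H^3_c(\Omega,A),\qquad \delta:H^2(V,A)\to H^3(Y,V;A).
\]
The class $\delta_c(\alpha_c)$ is represented by some $\eta\in H^3_{K_0}(\Omega,A)=H^3(Y,Y\setminus K_0;A)$ with $K_0\subset\Omega$ compact. The image of $\eta$ in $H^3(Y,V;A)$ is $\delta(\alpha|_V)$. By Lemma \ref{vanishing}(3),
\[
\varinjlim_K H^3_{\psi^{-1}(K)}(\Omega,A)=H^3_c(\C^{s+3},R\psi_*A)=0,
\]
where $K$ runs over the compact subsets of $\C^{s+3}$. So $\eta$ maps to zero in $H^3_{\psi^{-1}(K)}(\Omega,A)$ for some $K\supset\psi(K_0)$. By Lemma \ref{vanishing}(1) and excision, this group is $H^3(Y,Y\setminus\psi^{-1}(K);A)$, and it maps to $H^3(Y,V;A)$. Therefore $\delta(\alpha|_V)=0$.

It follows that $\alpha|_V$ extends to the vector bundle $Y$, so $\alpha|_V=w^*\beta$ with $\beta\in H^2(B^\circ,A)$. Since $V=w^{-1}(B^\circ)\setminus S_0$, the Gysin sequence gives $\alpha=w^*\beta+a[S_0]$ on $w^{-1}(B^\circ)$, with $a\in A$. Restriction to a fiber gives $a=0$. Restriction to $S_0$ then gives $\beta=0$.

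Finally let $A=\UU$. By Lemma \ref{Leray}(2) the restriction is a continuous homomorphism of compact abelian Lie groups. An element of order $\ell$ comes from $H^1(B,\cF_{\Z/\ell})$, by the exact sequence $0\to\cF_{\Z/\ell}\to\cF\to\cF\to0$. The elements of finite order are dense, and the statement follows.
\end{proof}

\begin{corollary}\label{anydim}
Assume that $L$ is semiample with $\kappa(L)\ge2$; for example, $B$ is weak Fano of dimension $\ge2$ and $L=-K_B$. Let $X\to W$ be a crepant resolution which is equidimensional over $B$. Then $H_2(X,\Z)$ is generated by $H_2(S_0,\Z)$ and the components of the fibers.
\end{corollary}
\begin{proof}
Here $B^\circ=B$. A homomorphism $H_2(X,\Z)\to\UU$ which kills these classes lies in $H^1(B,\cF)=0$, by Lemma \ref{Leray}(3).
\end{proof}

\section{The geometry of the massless charges}\label{sec:Geom}

\subsection{Homology, fibral curves, tori}~

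In the rest of the paper $B$ is a smooth rational surface and $L=-K_B$. (The other possible bases, the Enriques surfaces, carry no gauge fields.) As in \cite{MT} we assume:
\begin{equation}\label{minimal}
\text{there is no point at which $f$ and $g$ vanish to orders $\ge4$ and $\ge6$.}
\end{equation}
We call such a point a $(4,6)$ point. By \eqref{minimal}, $W$ has compound Du Val singularities. Also $K_W\sim0$ and $h^1(\cO_W)=h^2(\cO_W)=0$.

We fix a crepant proper bimeromorphic morphism $\rho:X\to W$ and put $\pi=w\circ\rho$. Here $X$ is either projective with $\Q$-factorial terminal singularities, or a complex manifold which need not be projective. A model of the first kind always exists. The map $\rho$ is an isomorphism over the smooth locus and has fibers of dimension $\le1$ \cite[\S\S5.3, 6.3]{KM}. The singularities of $X$ are isolated hypersurface singularities, and every Weil divisor on $X$ is Cartier \cite[Lemma 5.1]{Kawamata}.

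\begin{definition}\label{defs}~
\begin{enumerate}
\item $\Gamma=\{\gamma\in H_2(X,\Z):\pi_*\gamma=0,\ S_0\cdot\gamma=0\}$. The subgroup $\Gamma_0\subset\Gamma$ is generated by the curves contracted by $\rho$, that is, by the fibral curves disjoint from $S_0$.
\item $T=\Hom(\Gamma,\UU)$ and $Z=\Hom(\Gamma/\Gamma_0,\UU)\subset T$. Their identity components are $T^0$ and $Z^0$.
\item For an irreducible curve $C\subset B$, the torus $T_C\subset T^0$ consists of the $\UU$-linear combinations of the $\rho$-exceptional divisors over $C$. We put $\Tss=\sum_CT_C$.
\item The simple roots are the classes of the contracted curves over general points of the curves $C$. The torus $\Tab$ is the identity component of their annihilator in $T$.
\end{enumerate}
\end{definition}

Since $h^2(\cO_X)=0$, every element of $T^0$ is a $\UU$-linear combination of divisors, and hence of sections and $\rho$-exceptional divisors. Cartan matrices are non-degenerate, so $T^0=\Tab+\Tss$ and $\Tab\cap\Tss$ is finite. Clearly $Z^0\subset\Tab$.

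\begin{lemma}\label{support}~
\begin{enumerate}
\item $Z=H^1(B,\cF)$.
\item Let $D\subsetneq B$ be Zariski closed. If $\alpha\in H^2(X,\UU)$ vanishes on $\pi^{-1}(B\setminus D)$, then $\alpha|_\Gamma\in\sum_{C\subset D}T_C$. In particular $\alpha|_\Gamma=0$ if $D$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $H_2(X,\Z)=\Gamma\oplus H_2(S_0,\Z)\oplus\Z\mathcal E$, with $\mathcal E$ the class of a fiber. In each fiber the component which meets $S_0$ has multiplicity one, and the others are contracted by $\rho$. So $Z$ is the group of classes in $H^2(X,\UU)$ which vanish on $S_0$ and on all fibers. Now apply Lemma \ref{Leray}(3).

(2) On $X_{\rm reg}$ the Gysin sequence writes $\alpha$ as a $\UU$-linear combination of the prime divisors in $\pi^{-1}(D)$. These are Cartier. The links of the singular points are simply connected \cite{Milnor}, so $H^2(X,\UU)\to H^2(X_{\rm reg},\UU)$ is injective and the same expression holds on $X$. The one divisor over $C$ which is not $\rho$-exceptional equals $\pi^*C$ minus exceptional divisors, and $\pi^*C$ vanishes on $\Gamma$.
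\end{proof}

\begin{lemma}\label{Zariski}
Let $L=P+N$ be the Zariski decomposition. Then $P$ is semiample and the coefficients of $N$ are less than $1$. The stable base locus of $L$ is $\Supp N$, and it can be contracted to give a surface $B_0$ with klt singularities.
\end{lemma}
\begin{proof}
By \eqref{minimal}, at every point one of $f^3,g^2$ has multiplicity $\le10$. If these sections are proportional, take the divisor of a non-zero one. Otherwise take the average of many distinct members of the pencil which they span. At each point at most one member has multiplicity $>10$, and the multiplicities are bounded. In both cases, division by $12$ gives an effective $\Theta\sim_\Q L$ with multiplicity $<1$ everywhere. Then $N\le\Theta$, and Theorem \ref{logsurf} applies to $K_B+(1+\epsilon)\Theta\sim_\Q\epsilon L$ for small rational $\epsilon>0$.
\end{proof}

We write $B^\circ=B\setminus\Supp N$, whatever the value of $\kappa(L)$. The sheaf $\cF$ vanishes on $\Supp N$.

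\subsection{The five clusters}~

\begin{definition}
A connected component of $\Supp N$ is \emph{special} if it is a smooth rational curve of self-intersection $-3$, $-4$, $-6$ or $-8$, or a chain of three smooth rational curves of self-intersections $-2,-3,-2$. Let $N'$ be the union of the special components. Let $Z_N$ be the kernel of the restriction $Z\to H^1(B^\circ,\cF)$.
\end{definition}

Every curve $C\subset N'$ has $K_B\cdot C\ge0$.

\begin{proposition}\label{clusters}
The group $Z_N$ is finite and is contained in $\sum_{C\subset N'}T_C$.
\end{proposition}
\begin{proof}
$Z_N$ is the image of $\bigoplus_iH^1_{N_i}(B,\cF)$, where the $N_i$ are the connected components of $\Supp N$. As $\cF$ vanishes on $N_i$,
\[
H^1_{N_i}(B,\cF)=\varinjlim_UH^0(U\setminus N_i,\cF),
\]
where $U$ runs over the connected neighborhoods of $N_i$. The monodromy $M$ around a curve of $N_i$ is that of an additive Kodaira fiber, so $\det(1-M)\in\{1,2,3,4\}$. By Lemma \ref{Leray}(1) the displayed group has order at most $4$. By Lemma \ref{support}(2) it remains to show that $N_i$ is special if this group is non-zero.

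\smallskip\noindent\emph{A local torsion section.}
If it is non-zero, $\cF_{\Z/\ell}$ has a nowhere zero section on some $U\setminus N_i$, with $\ell=2$ or $3$. The smooth locus of a Weierstrass fibration is its relative $\Pic^0$ \cite[II.2]{DR}. The Kummer sequence thus gives a section $(x_0,y_0)$ of $W$ of order $\ell$ over $U\setminus N_i$, which avoids $S_0$ and the singular points of the fibers.

If $\ell=2$, then $y_0=0$ and $x_0^3+fx_0+g=0$. If $\ell=3$, then $3x_0^4+6fx_0^2+12gx_0-f^2=0$, and the slope $\lambda$ of the tangent line satisfies $\lambda^2=3x_0$. So $x_0$, $y_0$ and $\lambda$ extend holomorphically to $U$ and vanish on $N_i$. Moving the section to the origin, we obtain over $U$ the equation
\[
y^2=x(x^2+ax+c)\quad(\ell=2),\qquad\qquad y^2+axy+cy=x^3\quad(\ell=3).
\]
Here $c$ is a section of $L^k$, with $k=4$ and $k=3$ respectively. Both $a$ and $c$ vanish on $N_i$. The origin is singular on its fiber exactly when $c=0$, so $c$ has no other zeros.

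Write $\operatorname{div}(c)=\sum\beta_CC$, with $\beta_C\ge1$. This divisor has the same degree as $kN$ on every curve of $N_i$. By negative definiteness it equals $kN$ near $N_i$, so $\beta_C<k$. At a point where two curves $C,C'$ of $N_i$ meet, $a$ has multiplicity $\ge2$. Then \eqref{minimal} forces $c$ to have multiplicity $<k$, so
\begin{equation}\label{adjacent}
\beta_C+\beta_{C'}\le k-1 .
\end{equation}
Put $n_C=-C^2$ and $v_C=\sum_{C'\ne C}\beta_{C'}\,C\cdot C'$. Adjunction gives $k(2-2p_a(C))=(k-\beta_C)n_C+v_C>0$. Thus $C$ is smooth and rational, and
\begin{equation}\label{adjunction}
(k-\beta_C)\,n_C+v_C=2k .
\end{equation}

\smallskip\noindent\emph{The possible graphs.}
If $N_i$ is irreducible, \eqref{adjunction} gives $n_C\in\{3,6\}$ for $k=3$ and $n_C\in\{4,8\}$ for $k=4$. Let $N_i$ be reducible.

If $k=3$, then all $\beta_C=1$ by \eqref{adjacent}, and $2n_C+v_C=6$ with $v_C>0$. So $v_C\ge n_C$ for all $C$, and $(\sum C)^2\ge0$. This is impossible.

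If $k=4$, the possibilities for $(n_C,v_C)$ are
\[
(1,5),\ (2,2)\quad\text{if }\beta_C=1,\qquad\qquad(1,6),\ (2,4),\ (3,2)\quad\text{if }\beta_C=2 .
\]
In particular all $n_C\le3$. Suppose $n_C=1$. Then $\sum_{C'\ne C}C\cdot C'\ge3$, and we can choose integers $0\le m_{C'}\le C\cdot C'$ with sum $3$. This gives the contradiction
\[
\Big(3C+\sum m_{C'}C'\Big)^2\ge-9+6\sum m_{C'}^2-3\sum m_{C'}^2\ge0 .
\]
So every curve with $\beta_C=1$ has $n_C=v_C=2$. Not all curves are of this kind, as $(\sum C)^2<0$. Let $\beta_C=2$. By \eqref{adjacent} each neighbor $C'$ of $C$ has $\beta_{C'}=1$, so it is a $(-2)$-curve which meets $C$ once and meets nothing else. The case $(n_C,v_C)=(2,4)$ is then the affine diagram $\widetilde D_4$, which is not negative definite. The case $(3,2)$ is the chain $-2,-3,-2$.
\end{proof}

\begin{proposition}\label{big}
If $\kappa(L)=2$, then $Z=Z_N$. In particular $Z=0$ if $N$ has no special component, for example if $B$ is a weak del Pezzo surface.
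\end{proposition}
\begin{proof}
This is Theorem \ref{Lefschetz}, combined with Lemma \ref{Zariski} and Proposition \ref{clusters}.
\end{proof}

\subsection{Quotients of products}~

\begin{proposition}\label{zero}
If $\kappa(L)=0$, then $Z=Z^0+Z_N$. Moreover either $Z^0=0$, or $\dim Z^0=4$ and $X$ is birational to $E^3/\mu_3$, where $j(E)=0$ and $\mu_3$ acts by scalars.
\end{proposition}
\begin{proof}
Here $P\sim_\Q0$, so $K_{B_0}$ has finite order $d$, and $d\ge2$ because $p_g(B)=0$. Let $\widetilde B\to B_0$ be the index one cover of Theorem \ref{logsurf}, and let $\widetilde B^\circ\to B^\circ$ be its \'etale restriction. In a trivialization of $K_{\widetilde B}$ the sections $f$ and $g$ are constants. Hence
\[
w^{-1}(B^\circ)=(\widetilde B^\circ\times E)/\mu_d,
\]
where $\mu_d$ acts faithfully on the elliptic curve $E$, fixing the origin. So $d\in\{2,3,4,6\}$. For a generator $\zeta$ the map $1-\zeta$ is surjective on $H^1(E,\UU)=\UU^2$, so $H^1(\mu_d,\UU^2)=0$. Thus $H^1(B^\circ,\cF)$ injects into $H^1(\widetilde B^\circ,\UU^2)$, and $Z_N$ is the kernel of the composition
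\begin{equation}\label{cover}
Z=H^1_c(B^\circ,\cF)\longrightarrow H^1_c(\widetilde B^\circ,\UU^2)^{\mu_d}\longrightarrow H^1(\widetilde B^\circ,\UU^2)^{\mu_d}.
\end{equation}

If the minimal resolution of $\widetilde B$ is a K3 surface, the second map factors through its first cohomology, which is zero. Then $Z=Z_N$.

Let $\widetilde B$ be an abelian surface. As $q(B)=0$, $\zeta$ has no eigenvalue $1$ on holomorphic $1$-forms, so it has a fixed point. No non-trivial power of $\zeta$ fixes a curve. So both eigenvalues are primitive $d$-th roots of unity, and so is their product. This forces $d=3$ and equal eigenvalues. The holomorphic $3$-form is invariant, so $\mu_3$ acts on $\widetilde B\times E\simeq E^3$ by scalars.

The set $\widetilde B\setminus\widetilde B^\circ$ is finite, so the last group in \eqref{cover} is dual to the group of coinvariants
\[
\big(H_1(\widetilde B,\Z)\otimes H_1(E,\Z)\big)_{\mu_3}\simeq\Z[\zeta]^2\otimes_{\Z[\mu_3]}\Z[\zeta]\simeq\Z^4 ,
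\]
where $\Z[\zeta]$ is the ring of Eisenstein integers. It is therefore a $4$-dimensional torus. With real coefficients the analogue of \eqref{cover} is surjective, again because $\widetilde B\setminus\widetilde B^\circ$ is finite. So $Z^0$ maps onto this torus, and the kernel $Z_N$ is finite.
\end{proof}

The threefold $E^3/\mu_3$ is birational to the fiber product of two copies of $E^2/\mu_3$ over $E/\mu_3$.

\subsection{Fiber products}~

Assume now that $\kappa(L)=1$. Then $P$ is a positive multiple of the fiber class of a fibration $h:B\to\PP^1$. Its fibers $B_t$ have genus one, because $K_B\cdot P=0$. The discriminant is contained in fibers.

On the generic fiber $L$ is trivial, so $f$ and $g$ are constant there. Hence $X$ is birational to $B\times_{\PP^1}R$, where $R\to\PP^1$ is a relatively minimal elliptic surface with section. Since $X$ dominates $R$, we have $q(R)=p_g(R)=0$, and $R$ is rational. Let $f_R,g_R$ be its minimal Weierstrass coefficients over a small disc $D$ around a point $t_0$. Then
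\begin{equation}\label{twist}
f=u^4h^*f_R,\qquad g=u^6h^*g_R,
\end{equation}
where $u$ is a meromorphic section of $L$ over $h^{-1}(D)$ with vertical divisor.

\begin{lemma}\label{semistable}
If the fiber $R_{t_0}$ is not additive, then near $B_{t_0}$ the model $W$ is the pull-back of the Weierstrass model of $R$, and $h$ has a local section at $t_0$.
\end{lemma}
\begin{proof}
One of $f_R,g_R$ is a unit. So $u$ has no poles, and by \eqref{minimal} it has no zeros. Then $K_B$ is trivial near $B_{t_0}$. This fiber therefore contains no $(-1)$-curve, and it is not multiple, by the canonical bundle formula \cite[V.12]{BHPV}. By Kodaira's classification it has a component of multiplicity one.
\end{proof}

\begin{proposition}\label{one}
If $\kappa(L)=1$, then $Z\subset Z^0+\Tss$ and $\dim Z^0\le\rk\MW(R)\le8$. The $\UU$-multiples of the sections pulled back from $R$ also lie in $Z^0+\Tss$.
\end{proposition}
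\begin{proof}
Let $\cF_R$ be the analogue of $\cF$ for $R\to\PP^1$. Choose a Zariski open set $\emptyset\ne U\subsetneq\PP^1$ over which $B$ and $R$ have smooth fibers, and put $\cV=\cF_R|_U$. Over $U$ we have $X_U=B_U\times_UR_U$ and $\cF=h^*\cV$.

Let $\alpha\in Z$. It defines a section $t\mapsto\alpha_t\in H^1(B_t,\cF)$ of $R^1h_*\cF$. For $t\in U$ this group is $\Hom(H_1(B_t,\Z),\cV_t)$, and the section is locally constant there.

\smallskip\noindent\emph{Step 1: $\alpha_t=0$ for $t\in U$.}
Suppose first that the $j$-invariant of $R$ is constant. Then $f=g=0$ wherever $\Delta=0$. The divisor $\operatorname{div}(\Delta)-12N$ is effective and numerically equivalent to $12P$, so by Zariski's lemma its support contains a whole fiber. On this fiber $\cF=0$. Thus the section vanishes near it, and hence on $U$.

Suppose next that $j$ is not constant. Let $t_0$ be a pole of $j$, and $D^*$ a small punctured disc around it. The local monodromy $M$ is, up to sign, a non-trivial unipotent matrix. Its primitive eigenline in $H^1(R_t,\Z)$, tensored with $\UU$, is a local system $\cV^0\subset\cV|_{D^*}$.

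At a point of $B_{t_0}$, every germ of $\cF_\Z$ is invariant under a positive power of $M$, so it takes values in the eigenline. Therefore $h^*\cV\to h^*(\cV/\cV^0)$ extends to a map from $\cF=\cF_\Z\otimes\UU$ to the extension by zero of $h^*(\cV/\cV^0)$ across $B_{t_0}$. The image of our section then has zero germ at $t_0$. In other words, $\alpha_t$ takes values in $\cV^0_t$ for $t$ near $t_0$.

Shrink $U$ so that $j:U\to j(U)\subset\C\setminus\{0,1728\}$ is a finite covering. Fix $t\in U$ and a period $\tau$ of $R_t$. Join $\tau$ to the cusps $\infty$ and $0$ by paths in the upper half plane which lie over $j(U)$. Their images in the $j$-line lift to paths in $U$ from $t$ to poles of $j$. Transported to $t$, the two eigenlines are spanned by the two vectors $e_1,e_2$ of a basis of $H^1(R_t,\Z)$. So $\alpha_t$ takes values in $\UU e_1\cap\UU e_2=0$.

\smallskip\noindent\emph{Step 2: $\alpha|_{X_U}$ is the pull-back of a class in $H^2(R,\UU)$.}
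By Step 1 and the Leray sequence of $h$, we have $\alpha|_{B_U}=h^*\alpha'$ with $\alpha'\in H^1(U,\cV)$. We claim that $\alpha'$ vanishes on a punctured disc $D^*$ around each $t_0\notin U$. If $R_{t_0}$ is additive, then $H^1(D^*,\cV)=\UU^2/(1-M)\UU^2=0$. Otherwise, pull $\alpha$ back along the local section of Lemma \ref{semistable}. This extends $\alpha'|_{D^*}$ to a class in $H^1(D,\cF_R)$, which vanishes when $D$ is small enough.

So $\alpha'$ comes from $H^1_c(U,\cV)$, and hence from $H^1(\PP^1,\cF_R)\subset H^2(R,\UU)$.

\smallskip\noindent\emph{Step 3.}
Let $\Lambda\subset\Pic R$ be spanned by the zero section and the components of the fibers. Then $\rk\Lambda^\perp=\rk\MW(R)\le8$, and $\Lambda^\perp\otimes\UU$ maps to $H^1(\PP^1,\cF_R)$. The sheaf $h^*\cF_R$ vanishes over the additive fibers of $R$ and equals $\cF$ elsewhere, by Lemma \ref{semistable}. So it is a subsheaf of $\cF$, and pull-back maps $\Lambda^\perp\otimes\UU$ onto a torus $Z'\subset Z^0$.

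Since $\UU$ is divisible, $(\Lambda^\perp\oplus\Lambda)\otimes\UU$ surjects onto $\Pic R\otimes\UU=H^2(R,\UU)$. The fiber components vanish on $R_U$. Thus a class in $H^2(X,\UU)$ whose restriction to $X_U$ is pulled back from $R$ agrees on $X_U$ with an element of $Z'+\UU[S_0]$. By Lemma \ref{support}(2) its image in $T$ lies in $Z'+\Tss$. This applies to every $\alpha\in Z$ and to the multiples of pulled-back sections. Finally $Z^0\cap\Tss$ is finite, so $Z^0=Z'$.
\end{proof}

\begin{proposition}\label{minusone}
Assume that $\kappa(L)=1$ and that $T_{C}\ne0$ for some curve with $K_B\cdot C<0$. Then
\begin{enumerate}
\item $\Tab=Z^0$;
\item $Z\cap\sum_{K_B\cdot C<0}T_C=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The curves with $T_C\ne0$ and $K_B\cdot C<0$ lie in fibers of $h$. By Zariski's lemma they are disjoint $(-1)$-curves. Let $C\subset B_{t_0}$ be one of them. By the proof of Lemma \ref{semistable}, $R_{t_0}$ is additive.

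(1) We show that every section is pulled back from $R$. Proposition \ref{one} then gives $T^0=Z^0+\Tss$, which implies (1).

Any other section gives a non-constant map from the generic fiber of $h$ to that of $R$. The monodromies of the two fibrations at $t_0$ are then conjugate in $\mathrm{GL}_2^+(\Q)$. Let $\bar B$ be the relatively minimal model of $h$. The fibers $\bar B_{t_0}$ and $R_{t_0}$ are then either both of starred type, or of the same type $II$, $III$ or $IV$. In particular $\bar B_{t_0}$ is not multiple, and $K_{\bar B}$ is trivial near it.

The sections $f,g$ descend to $\bar B$, where $u$ in \eqref{twist} becomes a function of $t$. It is a unit, as one sees from \eqref{minimal} on a component of multiplicity one. A starred fiber has a multiple component, and its coefficients $(f_R,g_R)$ vanish to orders at least $(2,3)$. So the starred case contradicts \eqref{minimal}.

Each blow-up in $B\to\bar B$ is centered at a $(4,6)$ point, because $f$ and $g$ remain holomorphic. In types $II$ and $III$ there is no such point on the fiber. In type $IV$ the only one is the triple point, where $f$ has order $\ge6$ and $g$ has order $6$. After blowing it up, no $(4,6)$ point remains on this fiber. So $C$ is the exceptional curve, and $f=0\ne g$ at its general point. This contradicts $T_C\neq0$.

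(2) Let $\sum z_C\in Z$ with $z_C\in T_C$. Since the curves are disjoint, each $z_C$ lies in $Z$. It vanishes on $B\setminus C$. By Lemma \ref{Leray}(1) it therefore comes from a section $z'$ in
\[
H^1_C(B,\cF)=H^0(B,\iota_*\iota^*\cF/\cF),\qquad\iota:B\setminus C\hookrightarrow B .
\]
As $N\cdot C=L\cdot C=1$, the curve $C$ meets a component $C'\ne C$ of $N$. Since $\cF=0$ on $C'$, Lemma \ref{Leray}(1) shows that $\iota_*\iota^*\cF$ has zero stalk at a point of $C\cap C'$. So $z'$ vanishes on a non-empty open subset of $C$. The sheaf $\iota_*\iota^*\cF/\cF$ is locally constant on $C$ outside a finite set, so $z'$ has finite support. By Lemma \ref{support}(2), $z_C=0$.
\end{proof}

\subsection{All bases}~

\begin{definition}
$\displaystyle T_+=\Tab+\sum_{K_B\cdot C<0}T_C$ \ and \ $\displaystyle T_-=Z^0+\sum_{K_B\cdot C\ge0}T_C$.
\end{definition}

\begin{thm}\label{main}
Let $B$ be any smooth rational surface and $W\to B$ any Calabi-Yau Weierstrass model satisfying \eqref{minimal}. Then:
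\begin{enumerate}
\item $Z\subset Z^0+\Tss$ and $\dim Z^0\le8$.
\item If $\kappa(-K_B)\ne1$ and $X$ is not birational to $E^3/\mu_3$, then $Z$ is a finite subgroup of $\sum_{C\subset N'}T_C$.
\item $Z\cap T_+\subset T_-$.
\item If $T_-=0$, then $\Gamma=\Gamma_0$. That is, $H_2(X,\Z)$ is generated by curves in the fibers and in the zero section.
\end{enumerate}
\end{thm}
\begin{proof}
(1) and (2) collect Propositions \ref{clusters}, \ref{big}, \ref{zero} and \ref{one}. The same propositions give $Z\subset T_-$, except in the situation of Proposition \ref{minusone}. There $Z\cap T_+=Z^0$. This proves (3). If $T_-=0$, then $T_+=T^0$, so $Z=0$ by (1) and (3).
\end{proof}

\section{The gauge group, the charge lattice and the Morrison-Taylor conjecture}\label{sec:Phys}

\subsection{The dictionary from F-theory}~

The conjecture is formulated in terms of the following correspondence; see \cite[\S\S2, 3]{MT} and \cite{Weigand}.

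\begin{result}\label{dictionary}
Consider F-theory on $W$, with gauge group $G$.
\begin{enumerate}
\item The identity component is $G^0=\widetilde G/\Xi$. Here $\widetilde G=G_0\times U(1)^r$, with $G_0$ simply connected, and $\Xi$ is finite and central. The torus $T^0$ is a maximal torus of $G^0$, and $\Tab$ is the image of $U(1)^r$. The group $\Xi\cap G_0$ is the Mordell-Weil torsion \cite{AM}.
\item The simple factors correspond to the curves $C$ with $T_C\ne0$. Their anomaly coefficients are $b=C$.
\item The charges of the massless fields generate the same group as the curves contracted by $\rho$.
\item For a $U(1)$ in $\Tab$ the coefficient $b$ is the height pairing, and $-K_B\cdot b=\frac16\sum q^2$, summed over the massless hypermultiplets \cite{Park}. Thus this $U(1)$ violates \eqref{positivity} exactly when it lies in $Z^0$.
\item If $X$ is smooth, the torsion of $\Gamma$ records the discrete gauge charges \cite{MPTW,DKS}.
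\end{enumerate}
\end{result}

An element of $G^0$ which fixes the gauge bosons is central. So $Z\cap T^0$ is the subgroup of $G^0$ which acts trivially on all massless fields.

\subsection{Proof of the conjecture}~

Write $\widetilde G=\widetilde G_+\times\widetilde G_-$. The group $\widetilde G_-$ is the product of the simple factors which violate \eqref{positivity} and of the torus under which no massless field is charged. These are the factors which Morrison and Taylor project out. Let $p:\widetilde G\to\widetilde G_+$ be the projection, and let $\Xi'\subset\widetilde G_+$ be the subgroup which acts trivially on all massless fields. In \cite[\S3.3]{MT} the conjecture is written as $\Xi=\Xi'$.

\begin{thm}\label{conjecture}
For every six-dimensional F-theory model satisfying \eqref{minimal}:
\begin{enumerate}
\item If every simple factor and every central $U(1)$ satisfies \eqref{positivity}, then the massless fields generate the charge lattice, and $\Xi=\Xi'$. If $X$ is smooth they also generate the discrete charges.
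\item In general $\Xi\cap\widetilde G_+\subset\Xi'\subset p(\Xi)$. In particular $\Xi=\Xi'$ whenever $\Xi\subset\widetilde G_+$.
\item If no massless field is charged under both $\widetilde G_+$ and $\widetilde G_-$, then $\Xi'=p(\Xi)$.
\end{enumerate}
\end{thm}
\begin{proof}
In (1) the hypothesis says that $T_-=0$, and Theorem \ref{main}(4) applies. In (2) the first inclusion holds because $\Xi$ acts trivially on all fields. An element $\xi'\in\Xi'$ is central, and its image in $G^0$ lies in $Z\cap T_+$. By Theorem \ref{main}(3) this is also the image of some $\eta\in\widetilde G_-$. Then $\xi'\eta^{-1}\in\Xi$ and $p(\xi'\eta^{-1})=\xi'$. In (3), let $\xi\in\Xi$. On each field charged under $\widetilde G_+$ the element $p(\xi)$ acts as $\xi$ does, that is, trivially.
\end{proof}

\begin{corollary}
Over a weak del Pezzo surface the massless fields always generate the charge lattice, even if there are gauge factors on $(-2)$-curves. In particular:
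\begin{enumerate}
\item the Mordell-Weil torsion is the subgroup of the center of $G_0$ which acts trivially on the massless matter;
\item if $G^0=U(1)$, the massless charges have greatest common divisor $1$.
\end{enumerate}
\end{corollary}
\begin{proof}
$Z=0$ by Proposition \ref{big}.
\end{proof}

\section{Two examples}\label{sec:Ex}

\subsection{The projection of $\Xi$ is needed}~

Let $B=\mathbb F_4$, with disjoint sections $C_0=\{s=0\}$ and $C_\infty$ of self-intersections $-4$ and $4$. Then $-2K_B\sim C_0+3C_\infty$. For general $a\in H^0(B,3C_\infty)$ and $c\in H^0(B,6C_\infty)$ consider
\[
y^2=x(x^2+sa\,x+s^2c).
\]
The singularities are of constant transversal type $D_4$ over $C_0$ and $A_1$ over the disjoint curve $C=\{c=0\}$. So $\widetilde G_-=\mathrm{Spin}(8)$, the factor $SU(2)$ on $C$ has $-K_B\cdot C=36$, and all massless charges are sums of roots. Hence $-1\in SU(2)$ lies in $\Xi'$.

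The only section of order two is $x=y=0$, and it passes through the singular points over both curves. The corresponding element of $\Xi$ is non-trivial in both factors. So $-1\in SU(2)$ lies in $p(\Xi)$ but not in $\Xi$. When factors are projected out, $\Xi=\Xi'$ therefore cannot hold in general as an equality of subgroups of $\widetilde G$.

\subsection{Positivity cannot be tested on a basis}~

Consider Namikawa's resolved self fiber products of a rational elliptic surface with six cuspidal fibers. Grassi and Weigand \cite{GW} computed their spectrum. The Mordell-Weil rank is $10$, with independent sections $\mathbb S_1,\dots,\mathbb S_{10}$. The massless charges are
\[
q_1=\dots=q_8=0,\qquad(q_9,q_{10})=(-1,0),\ (0,-1),\ (-1,-1),
\]
each with multiplicity six. So $\dim Z^0=8$, the maximum allowed by Theorem \ref{main}.

The ten sections $\mathbb S_1+\mathbb S_9,\dots,\mathbb S_8+\mathbb S_9,\ \mathbb S_9,\ \mathbb S_{10}$ are independent, and each has $-K_B\cdot b=2$. The massless charges nevertheless span a lattice of rank two. Thus \eqref{positivity} has to be required of every central $U(1)$, as in Theorem \ref{conjecture}(1).

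\appendix

\section{Background results}

\begin{thm}[Artin vanishing, {\cite[Theorem 3.1.13]{Laz}}]\label{Artin}
Let $\mathcal G$ be a constructible sheaf on a complex affine variety, and let $d$ be the dimension of the Zariski closure of its support. Then $H^i(\mathcal G)=0$ for $i>d$.
\end{thm}

\begin{thm}[Verdier duality, {\cite[Chapters 3 and 4]{Dimca}}]\label{Verdier}
Let $\psi:\Omega\to M$ be a morphism of complex varieties, with $\Omega$ smooth of dimension $e$, and let $A=\Z/\ell$. Then $H^i_c(M,R\psi_*A)$ and $H^{2e-i}(M,R\psi_!A)$ are dual finite groups.
\end{thm}

\begin{thm}[Log surfaces, \cite{Fujita,KM,Zhang}]\label{logsurf}
Let $B$ be a smooth projective surface and $\Theta$ an effective $\Q$-divisor of multiplicity $<1$ at every point. Then $(B,\Theta)$ is klt. If $K_B+\Theta$ is pseudo-effective, its positive part is semiample. The curves of its negative part are then exactly the curves contracted by a birational morphism onto a klt surface $B_0$.

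If $K_{B_0}$ has finite order $d$ in the class group, it defines a $\mu_d$-cover $\widetilde B\to B_0$, \'etale over the smooth locus. The surface $\widetilde B$ is abelian or is a K3 surface with Du Val singularities, and $\mu_d$ acts faithfully on its holomorphic $2$-form.
\end{thm}

\end{document}
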